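\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\off}{\mathsf{OFF}}
\newcommand{\rstar}{\mathsf{r}^\star}

\title{Optimal Online Speed Scaling With Known Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study slotted speed scaling, in which unit jobs with values and deadlines arrive online, processing $k$ jobs in one slot costs $g(k)$ for a convex function $g$, and the goal is to maximize value minus energy cost. Reddy and Vaze found an optimal deterministic algorithm for the case where the deadlines are hidden. For the original problem, where a job reveals its deadline on arrival, the best stated bounds on the competitive ratio were $\sqrt2$ and $2$. We determine this ratio exactly. We give an algorithm (called Rush-or-Plan) that is $\phi$-competitive, $\phi=(1+\sqrt5)/2$, for every convex cost, even one that changes from slot to slot. No deterministic algorithm does better for any fixed $g$ with $g(2)>2g(1)$, which includes $g(k)=k^\alpha$ for every $\alpha>1$. Packet scheduling with deadlines is the special case of one free transmission per slot, so our analysis also gives a short new proof of the golden ratio theorem of Vesel\'y, Chrobak, Je\.z and Sgall. For $g(k)=k^2$, it follows that hiding the deadlines multiplies the optimal competitive ratio by exactly $\phi$.
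\end{abstract}

\noindent\textbf{Keywords:} Online Algorithms, Speed Scaling, Packet Scheduling, Primal-Dual Analysis

\section{Introduction}

A processor or a transmitter can do more work per unit of time if it spends more energy, and the energy grows convexly with the speed. Choosing the speed as work arrives is the \emph{speed scaling} problem. When jobs have deadlines and differ in value, the server must also choose which jobs are worth their energy, and which of them can wait.

A basic model for these choices is the slotted one of Cot\'e et al.~\cite{cote}. Each job needs one slot and pays its value if it is processed by its deadline. The server may process any number $k$ of jobs in a slot at a convex cost $g(k)$, and it wants to maximize the total value minus the total cost. Postponing a job may save energy, but the cheap capacity of a later slot may then be needed by jobs that have not yet arrived.

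Reddy and Vaze~\cite{rv} asked how much it is worth, in this model, to know the deadlines. The answer is the quotient of two optimal competitive ratios. They gave an optimal algorithm for hidden deadlines, with ratio $\phi+1$ when $g(k)=k^2$. For known deadlines they could only quote an upper bound of $2$ and a lower bound of $\sqrt2$.

The known deadline problem contains a notoriously difficult special case. If one job per slot is free and a second is impossible, it is \emph{packet scheduling with deadlines}. The optimal ratio for that problem was open from 2001 until Vesel\'y et al.~\cite{vcjs} proved, by an intricate analysis, that it is $\phi$. Their theorem does not carry over to energy costs as a black box. One can represent costs by dummy packets, but this adds the same amount to the online and the offline profit, and a multiplicative guarantee is lost when that amount is subtracted again.

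We solve the problem for all convex costs with a different algorithm, called Rush-or-Plan. A \emph{plan} is an optimal schedule of the pending jobs, assuming that nothing more arrives. When a job arrives, the algorithm records how much it improves the plan, and fixes a \emph{threshold} equal to $1/\phi$ times this amount. The job stays \emph{live} as long as a second copy of it would improve the plan by more than the threshold. When a unit of capacity is about to expire, the algorithm checks whether some live job, processed now, would earn more than its threshold plus the marginal value of that unit. If so, it \emph{rushes} the job with the largest excess. Otherwise it follows the plan.

\subsection{Contributions}
Our results are as follows.
\begin{itemize}
\item Rush-or-Plan is $\phi$-competitive for every convex energy cost (Theorem~\ref{thm:upper}). The cost may differ from slot to slot, and the speed may be bounded or unbounded. To our knowledge, no deterministic ratio below $2$ was known even for $g(k)=k^2$.

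\item The ratio $\phi$ is optimal for each individual cost function with $g(2)>2g(1)$ (Corollary~\ref{cor:exact}). In particular, the optimal ratio for $g(k)=k^\alpha$ does not depend on $\alpha>1$. The lower bound is the classical one for packet scheduling, which we observe can be embedded in every such cost function.

\item The upper bound contains the theorem of \cite{vcjs} as a special case. Our proof takes about two pages and uses only bipartite matching duality. Its main new ingredient is a potential that allows an adversary to buy any set of live jobs, each for the amount by which it improved the plan on arrival.

\item The same guarantee holds for several processors with different convex costs, and when jobs are also charged for their waiting time (Corollary~\ref{cor:ext}).

\item Together with \cite{rv}, our result gives the exact value of deadline information for quadratic cost. The optimal ratio is $\phi$ with the deadlines and $\phi^2$ without them (Corollary~\ref{cor:value}).
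\end{itemize}

\subsection{Related Work}
Speed scaling with deadlines began with \cite{yds}, where all jobs must be finished with minimum energy. Better online algorithms for that objective were given in \cite{bkp,bckp}. Flow time plus energy, without deadlines, was studied in \cite{bcp,awt}. For jobs with values and arbitrary sizes, lost value plus energy can be minimized with ratio $\alpha^\alpha$ \cite{kp}, but value minus energy admits no bounded ratio without resource augmentation \cite{ps}.

The slotted model is due to \cite{cote}, whose $2$-competitive algorithm builds on the online request server matching of Riedel~\cite{riedel}. We quote this bound and the lower bound $\sqrt2$ as they are reported in \cite{rv}. For the underlying matching problem with arbitrary edge weights, an upper bound of $2$ and a lower bound of $\phi$ appear in \cite{riedel,ashlagi}. The analysis in \cite{ashlagi} maintains a dual solution whose prices only rise and whose margins only fall, and we use a dual solution of the same kind.

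For packet scheduling, the greedy algorithm is $2$-competitive \cite{hajek,kesselman}, and the lower bound $\phi$ was proved in \cite{hajek,amz,cf}. The upper bound was lowered to $1.939$ \cite{cjst}, $1.854$ \cite{lss}, $1.828$ \cite{ew} and finally $\phi$ \cite{vcjs}. We borrow from this line of work the use of an optimal plan. We also borrow the insight of \cite{vcjs} that the main obstacle is the drop in the marginal values of future slots when a packet is sent early. Their algorithm prevents the drop by changing the weights and deadlines of pending packets. Ours leaves the jobs unchanged and accounts for the drop in the potential.

\section{Problem Definition}\label{sec:def}

Time is divided into slots $t=1,2,\dots$. An input $\boldsymbol\sigma$ consists of $n$ jobs. Job $j$ has an arrival slot $a_j$, a deadline $d_j\ge a_j$ and a value $v_j\ge0$, all revealed at the start of slot $a_j$. It can be processed at most once, in a slot $t$ with $a_j\le t\le d_j$.

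Processing $k$ jobs in slot $t$ costs $g_t(k)\in[0,\infty]$, where $g_t(0)=0$. The functions $g_t$ are known to the algorithm. They are convex, meaning that the increments $c_{t,k}=g_t(k)-g_t(k-1)$ are non-decreasing in $k$, with $c_{t,k}=\infty$ when $g_t(k)=\infty$. The model of \cite{cote,rv} is the case $g_t=g$ for all $t$. An algorithm $\alg$ that processes the set $P_t$ in slot $t$ has profit
\[
C_{\alg}(\boldsymbol\sigma)=\sum_t\Big(\sum_{j\in P_t}v_j-g_t(|P_t|)\Big).
\]
It is $R$-competitive if $C_{\off}(\boldsymbol\sigma)\le R\,C_{\alg}(\boldsymbol\sigma)$ for every input, where $\off$ is the offline optimum. We write $\rstar(g)$ for the infimum of the ratios achieved by deterministic online algorithms when $g_t=g$ for all $t$.

\begin{definition}
A \emph{seat} of slot $t$ is a pair $s=(t,k)$ with $k\ge 1$ and $c_{t,k}<\infty$. Its cost is $c_s=c_{t,k}$. It is joined to each job $j$ with $a_j\le t\le d_j$ by an edge of weight $w_{js}=v_j-c_s$. The seat is \emph{surplus} if $k>n_t$, where $n_t$ is the number of jobs with $a_j\le t$.
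\end{definition}

Any $k$ seats of slot $t$ cost at least $g_t(k)$, and the first $k$ cost exactly $g_t(k)$. So a matching of jobs to seats gives a schedule whose profit is at least the weight of the matching. Conversely, $C_{\off}(\boldsymbol\sigma)$ is the weight of a matching that uses no surplus seat.

\begin{definition}
For finite sets $J$ of jobs and $T$ of seats, $f(J,T)$ is the maximum weight of a (possibly empty) matching between them. The \emph{price} of a seat $s\in T$ and the \emph{margin} of a job $j$, which need not belong to $J$, are
\[
q_s(J,T)=f(J,T)-f(J,T-s),\qquad
m_j(J,T)=\max\Big\{0,\ \max_{s\in T\text{ joined to }j}\big(w_{js}-q_s(J,T)\big)\Big\}.
\]
A \emph{cover} $(y,p)$ of $(J,T)$ consists of numbers $y_j\ge0$ for $j\in J$ and $p_s\ge0$ for $s\in T$ such that $y_j+p_s\ge w_{js}$ on every edge between $J$ and $T$. Its \emph{size} is $\sum_j y_j+\sum_s p_s$.
\end{definition}

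By linear programming duality for bipartite matching, the minimum size of a cover is $f(J,T)$. The next lemma collects standard facts about the assignment problem \cite{shapley,ss,leonard}. A proof is included in Appendix~\ref{app:matching}.

\begin{lemma}\label{lem:matching}
For all finite $J$ and $T$ the following hold.
\begin{enumerate}
\item[(a)] If $(y,p)$ is a cover and $(y^*,p^*)$ is a minimum cover, then $(\min\{y,y^*\},\max\{p,p^*\})$, taken coordinatewise, is a cover whose size is at most that of $(y,p)$.
\item[(b)] The margins and prices form a minimum cover $(m,q)$. Every edge of every maximum weight matching satisfies $m_j+q_s=w_{js}$.
\item[(c)] If $j\notin J$, then $f(J+j,T)=f(J,T)+m_j(J,T)$.
\item[(d)] If $J'\subseteq J$, then $q_s(J',T)\le q_s(J,T)$ for all $s\in T$, and hence $m_j(J',T)\ge m_j(J,T)$ for all $j$.
\end{enumerate}
\end{lemma}

\section{Rush-or-Plan Algorithm}

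The algorithm maintains the set $J$ of jobs that have arrived and have not been assigned, and the set $T$ of \emph{open} seats. Expired jobs stay in $J$, but have no edge to $T$. Each job has a threshold $z_j$, fixed on arrival, and a number $u_j$, the smallest margin observed for it so far. A job is \emph{live} if $j\in J$ and $u_j>z_j$. A \emph{review} is the operation
\[
u_j\leftarrow\min\{u_j,\ m_j(J,T)\}\qquad\text{for all }j\in J .
\]

\begin{algorithm}[ht]
\caption{Rush-or-Plan}
\DontPrintSemicolon
$J\leftarrow\emptyset$, \ $T\leftarrow$ all seats\;
\For{each slot $t=1,2,\dots$}{
  \For{each job $j$ arriving in slot $t$, in any order}{
    Review\;
    $x_j\leftarrow m_j(J,T)$, \ $u_j\leftarrow x_j$, \ $z_j\leftarrow x_j/\phi$, \ $J\leftarrow J+j$\;
  }
  Remove the surplus seats of slot $t$ from $T$\;
  \For{each remaining seat $s=(t,k)$, in increasing order of $k$}{
    Review\;
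    \eIf{some live job $j$ has $v_j-c_s-z_j>q_s(J,T)$}{
      \emph{Rush step:} assign to $s$ a live job with the largest $v_j-z_j$\;
    }{
      \emph{Plan step:} take a maximum weight matching $M$ of $(J,T)$, and assign to $s$ its partner in $M$, if it has one\;
    }
    Remove $s$ from $T$, and the assigned job (if any) from $J$\;
  }
  Process the jobs assigned to seats of slot $t$\;
}
\end{algorithm}

\begin{remark}\label{rem:finite}
Only finitely many seats matter. A matching of at most $n$ jobs never needs a seat $(t,k)$ with $k>n+1$, even after one seat is deleted. Seats with $k\ge n+1$ have price $0$, and $(t,n+1)$ is the cheapest of them. Hence keeping only the seats with $k\le n+1$ and $t\le\max_j d_j$ changes no price, margin or decision, and we analyze this finite set of seats. For the same reason, the algorithm can compute with the number of jobs and the largest deadline seen so far. It runs in time polynomial in the numbers of jobs and slots.
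\end{remark}

\begin{remark}\label{rem:adjacent}
Just after a review, a live job has $m_j(J,T)\ge u_j>z_j\ge0$, so it has an edge to an open seat. It has therefore not expired, and it is joined to every seat of the current slot. In particular, rush steps are legal.
\end{remark}

The choice of threshold has the following meaning. By Lemma~\ref{lem:matching}(c), job $j$ improves the plan by $x_j$ when it arrives. A $\phi$-competitive algorithm can therefore afford to raise its upper bound on the optimum by $\phi x_j=x_j+z_j$. The part $x_j$ accounts for the use of $j$ in seats that are still open. The part $z_j$ allows the algorithm to turn $j$ down whenever $j$ beats the price of the current seat by at most $z_j$. If $j$ beats the price by more, then $\phi$ times this gain exceeds $x_j$, which is enough to pay for taking $j$ out of the plan.

\begin{theorem}\label{thm:upper}
Rush-or-Plan is $\phi$-competitive for every sequence of convex cost functions $g_t$.
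\end{theorem}

To prove Theorem~\ref{thm:upper}, we track three quantities $G$, $H$ and $D$. Lemma~\ref{lem:dual} shows that the final value of $D$ bounds the optimum. Lemma~\ref{lem:plan} describes plan steps, and Lemma~\ref{lem:invariant} uses it to show that $D\le\phi(G+H)$ at all times.

Let $G$ be the total weight of the assignments made so far. Let $L$ be the set of live jobs, write $x(Y)=\sum_{j\in Y}x_j$, and define the potential
\begin{equation}\label{eq:H}
H=\min_{Y\subseteq L}\big\{f(J\setminus Y,T)+x(Y)\big\}.
\end{equation}
This is the value that the algorithm can count on if an adversary may take away any live jobs, paying $x_j$ for job $j$.

For the analysis, each seat also carries a number $p_s$. It starts at $0$ and changes in two ways.
\begin{itemize}
\item In each review, $p_s\leftarrow\max\{p_s,q_s(J,T)\}$ for all $s\in T$.
\item When job $j$ is rushed into seat $s$, $p_s$ increases by the \emph{excess} $e=w_{js}-z_j-q_s(J,T)>0$.
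\end{itemize}
Thus $p_s$ never decreases, and $u_j$ stays fixed once $j$ has left $J$. Define
\begin{equation}\label{eq:D}
D=\sum_{\text{all seats }s}p_s+\sum_{j\text{ arrived}}u_j+\sum_{\substack{j\text{ arrived,}\\ \text{not rushed}}}z_j .
\end{equation}
Below, $q_s$ and $m_j$ without arguments refer to the current pair $(J,T)$.

\begin{lemma}\label{lem:dual}
At all times, the restriction of $(u,p)$ to $(J,T)$ is a cover. A review does not increase $D$. At the end of the run, $C_{\off}(\boldsymbol\sigma)\le D$.
\end{lemma}

\begin{proof}
A review replaces $(u,p)$ on $(J,T)$ by $(\min\{u,m\},\max\{p,q\})$. By Lemma~\ref{lem:matching}(a) and (b), this preserves the cover property and does not increase $D$. The arrival of $j$ follows a review, so $u_j+p_s\ge m_j+q_s\ge w_{js}$ for every open seat $s$ joined to $j$. Raising some $p_s$ or deleting a job or seat also preserves the cover property. This proves the first two statements.

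At the end of the run, put $y_j=\max\{u_j,z_j\}$. A rushed job was live when it left $J$, so it has $y_j=u_j$. Every other job has $y_j\le u_j+z_j$. Hence $\sum_jy_j+\sum_sp_s\le D$. It remains to show that $y_j+p_s\ge w_{js}$ for every edge whose seat $s$ is not surplus, since $\off$ corresponds to a matching of such edges.

The seat $s$ is open when $j$ arrives. Suppose that $j$ leaves $J$ before the step for $s$. Then $u_j+p_s\ge w_{js}$ just before it leaves. Afterwards $u_j$ is fixed and $p_s$ can only grow, so we are done.

Otherwise $j\in J$ in the step for $s$. Consider the moment after the review that precedes this step, when $p_s\ge q_s$. There are three cases.
\begin{itemize}
\item If $j$ is not live, then $w_{js}\le u_j+p_s\le z_j+p_s$.
\item If $j$ is live and the step is a plan step, then $w_{js}-z_j\le q_s\le p_s$.
\item If $j$ is live and job $i$ is rushed, then $w_{js}-z_j\le w_{is}-z_i=q_s+e$. This is at most the value of $p_s$ after the step.
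\end{itemize}
In each case the final value of $p_s$ satisfies $w_{js}\le z_j+p_s\le y_j+p_s$.
\end{proof}

The potential \eqref{eq:H} is a minimum over many different plans, while the algorithm can make only one assignment to the current seat. The next lemma shows that when no job is rushed, a single assignment is optimal for all of these plans.

\begin{lemma}\label{lem:plan}
Consider a plan step for seat $s$ with matching $M$. The partner of $s$ in $M$, if any, is not live. Moreover, for every $Y\subseteq L$, some maximum weight matching of $(J\setminus Y,T)$ agrees with $M$ at $s$, that is, it gives $s$ the same partner or also leaves $s$ unmatched.
\end{lemma}

\begin{proof}
Give each job $j\in J$ the \emph{level} $\ell(j)=v_j-m_j$, and each seat $s'\in T$ the level $\ell(s')=c_{s'}+q_{s'}$. Since $w_{js'}=v_j-c_{s'}$, Lemma~\ref{lem:matching}(b) gives
\begin{equation}\label{eq:levels}
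\ell(j)\le\ell(s')\ \text{ on every edge $js'$, with equality on the edges of $M$.}
\end{equation}
A live job $j$ has $m_j\ge u_j>z_j$. As no job is rushed, it also has $v_j-z_j\le c_s+q_s$. Therefore
\begin{equation}\label{eq:low}
\ell(j)<\ell(s)\qquad\text{for all }j\in L .
\end{equation}
The partner of $s$ in $M$ has level $\ell(s)$, so it is not live.

Fix $Y\subseteq L$ and a maximum weight matching $M'$ of $(J\setminus Y,T)$. If $M'$ agrees with $M$ at $s$, we are done. Otherwise $s$ lies on a component $K$ of the symmetric difference $M\triangle M'$, which is an alternating path or cycle.

We claim that $K$ contains no job of $Y$. Such a job $j_0$ is unmatched in $M'$, so $K$ would be a path $j_0,s_1,j_1,s_2,\dots$ with $j_{i-1}s_i\in M$ and $j_is_i\in M'$. By \eqref{eq:levels},
\[
\ell(j_0)=\ell(s_1)\ge\ell(j_1)=\ell(s_2)\ge\cdots .
\]
By \eqref{eq:low}, every seat on $K$ would then have level less than $\ell(s)$. This is impossible, because $s$ is on $K$.

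Hence $M'\triangle K$ is a matching of $(J\setminus Y,T)$, and $M\triangle K$ is a matching of $(J,T)$. Their weights add up to the total weight of $M'$ and $M$, so both have maximum weight. The matching $M'\triangle K$ agrees with $M$ at $s$.
\end{proof}

\begin{lemma}\label{lem:invariant}
After every operation of the algorithm, $D\le\phi\,(G+H)$.
\end{lemma}

\begin{proof}
Initially $D=G=H=0$. We show that each operation satisfies $\Delta D\le\phi(\Delta G+\Delta H)$. The symbols $J,T,L,H,q_s$ refer to the state just before the operation.

\smallskip
\emph{Review.} By Lemma~\ref{lem:dual}, $\Delta D\le0$. The set of live jobs can only shrink, so $\Delta H\ge0$.

\smallskip
\emph{Arrival of job $j$.} Here $\Delta D=x_j+z_j=\phi x_j$, because $1+1/\phi=\phi$. We need $\Delta H\ge x_j$. Every set in the new minimum \eqref{eq:H} has the form $Y$ or $Y+j$ with $Y\subseteq L$. The set $Y+j$ has value $f(J\setminus Y,T)+x(Y)+x_j\ge H+x_j$. By Lemma~\ref{lem:matching}(c) and (d), the set $Y$ has value
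\[
f(J\setminus Y,T)+m_j(J\setminus Y,T)+x(Y)\ \ge\ H+m_j(J,T)=H+x_j .
\]

\smallskip
\emph{Removal of the surplus seats of slot $t$.} We have $|J|\le n_t$, and if any seat is removed then the $n_t$ cheapest seats of the slot remain open. So no term of \eqref{eq:H} changes. Neither do $D$ and $G$.

\smallskip
\emph{Rush step assigning $j$ to $s$.} The number $p_s$ grows by $e$, and $z_j$ leaves the last sum in \eqref{eq:D}. Thus $\Delta D=e-z_j$. Every set $Y$ in the new minimum is a subset of $L-j$. By Lemma~\ref{lem:matching}(d), its value is
\[
f\big(J\setminus(Y+j),T-s\big)+x(Y)\ \ge\ f\big(J\setminus(Y+j),T\big)-q_s+x(Y)\ \ge\ H-x_j-q_s ,
\]
where the last inequality uses $Y+j\subseteq L$. Since $\Delta G=w_{js}=e+z_j+q_s$ and $x_j=\phi z_j$, we get
\[
\phi(\Delta G+\Delta H)\ \ge\ \phi\big(e-(\phi-1)z_j\big)=\phi e-z_j\ \ge\ \Delta D .
\]

\smallskip
\emph{Plan step for $s$.} Here $\Delta D=0$, and by Lemma~\ref{lem:plan} the set $L$ does not change. If $s$ receives job $b$, the same lemma gives
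\[
f(J\setminus Y,T)=w_{bs}+f\big((J-b)\setminus Y,T-s\big)\qquad\text{for all }Y\subseteq L .
\]
Hence $\Delta H=-w_{bs}=-\Delta G$. If $s$ receives no job, it gives $f(J\setminus Y,T)=f(J\setminus Y,T-s)$ for all $Y\subseteq L$, and $\Delta H=\Delta G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
At the end of the run $T$ is empty, so taking $Y=\emptyset$ in \eqref{eq:H} gives $H\le0$. The profit of the algorithm is at least $G$. By Lemmas~\ref{lem:dual} and~\ref{lem:invariant},
\[
C_{\off}(\boldsymbol\sigma)\le D\le\phi\,G\le\phi\,C_{\text{Rush-or-Plan}}(\boldsymbol\sigma).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:ext}
There is a deterministic $\phi$-competitive algorithm in each of the following settings.
\begin{enumerate}
\item[(a)] Packet scheduling with deadlines (first proved in \cite{vcjs}).
\item[(b)] Several processors, each with its own known convex cost in each slot, where any job may use any processor.
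\item[(c)] The setting of (b), where a job processed in slot $t$ earns only $v_j-\lambda(t-a_j)$, for a fixed waiting charge $\lambda\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $g(1)=0$ and $g(k)=\infty$ for $k\ge2$. For (b), let $g_t(k)$ be the least cost of dividing $k$ jobs among the processors. Its increments are those of all the processors in sorted order, so it is convex. For (c), replace $v_j$ by $v_j+\lambda a_j$ and $g_t(k)$ by $g_t(k)+\lambda tk$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:plan} depends on two features of the problem: each weight is a job term minus a seat term, and every live job can use the current seat. Our proof therefore does not extend to the arbitrary edge weights of \cite{riedel,ashlagi}, and we do not know whether $\phi$ is achievable there.
\end{remark}

\section{$g(2)>2g(1)$, Including $g(k)=k^\alpha$ for $\alpha>1$}

We now fix one cost function $g$ for all slots and write $c_k=g(k)-g(k-1)$. The condition $g(2)>2g(1)$ says that $c_1<c_2$.

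\subsection{Lower Bound on the Competitive Ratio}

If all values lie between $c_1$ and $c_2$, a second job in a slot is never profitable, and the problem becomes packet scheduling. The construction of \cite{hajek,amz,cf} can be scaled to fit in this range. We give the full argument for completeness.

\begin{lemma}\label{lem:lower}
If $g(2)>2g(1)$, then $\rstar(g)\ge\phi$.
\end{lemma}

\begin{proof}
Fix $0<\delta<1/\phi$, so that $\delta^2+\delta<1$. We show that $\rstar(g)\ge1+\delta$. Define
\[
\omega_0=1,\qquad\omega_1=1/\delta,\qquad\delta\,\omega_t=(2+\delta)(\omega_{t-1}-\omega_{t-2})\quad(t\ge2).
\]
Let $S_t=\omega_0+\dots+\omega_t$ and $S_{-1}=0$. By induction,
\begin{equation}\label{eq:sum}
\delta S_t+1=(2+\delta)\,\omega_{t-1}\qquad(t\ge1).
\end{equation}
Appendix~\ref{app:sequence} shows that there is an $N\ge1$ with
\begin{equation}\label{eq:N}
\omega_0<\omega_1<\dots<\omega_N\qquad\text{and}\qquad\omega_N\ge(2+\delta)\,\omega_{N-1}.
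\end{equation}

Choose $\eta>0$ with $\eta\,\omega_N\le c_2-c_1$. By a job of \emph{type} $i$ we mean a job of value $c_1+\eta\,\omega_i$. For $i\le N$ this value is at most $c_2$. So in any slot the profit is at most $\eta\,\omega_i$, where $i$ is the largest type processed, and it is $0$ if nothing is processed.

In slot $t=1,\dots,N$, the adversary releases a job of type $t-1$ with deadline $t$, and a job of type $t$ with deadline $t+1$. If the algorithm processes the latter in slot $t$, the input ends. If this never happens, the adversary releases one last job, of type $N$, in slot $N+1$ with deadline $N+1$.

Suppose that the input ends in slot $t\le N$. The algorithm earns at most $\eta\,\omega_{\tau-1}$ in each slot $\tau<t$, at most $\eta\,\omega_t$ in slot $t$, and nothing afterwards. Thus $C_{\alg}\le\eta(S_{t-2}+\omega_t)=\eta(S_t-\omega_{t-1})$. An offline schedule can process type $\tau$ in each slot $\tau<t$, type $t-1$ in slot $t$, and type $t$ in slot $t+1$. By \eqref{eq:sum},
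\[
C_{\off}\ge\eta(S_t-1+\omega_{t-1})=(1+\delta)\,\eta(S_t-\omega_{t-1}).
\]

Otherwise $C_{\alg}\le\eta S_N$. An offline schedule can process type $\tau$ in each slot $\tau\le N$, and the last job in slot $N+1$. By \eqref{eq:sum} and \eqref{eq:N} we have $\omega_N\ge\delta S_N+1$, so
\[
C_{\off}\ge\eta(S_N-1+\omega_N)\ge(1+\delta)\,\eta S_N .
\]
In both cases $C_{\off}>0$ and $C_{\off}\ge(1+\delta)C_{\alg}$. Letting $\delta\to1/\phi=\phi-1$ finishes the proof.
\end{proof}

Theorem~\ref{thm:upper} and Lemma~\ref{lem:lower} together determine the optimal ratio.

\begin{corollary}\label{cor:exact}
For every convex $g$ with $g(2)>2g(1)$, and in particular for $g(k)=k^\alpha$ with any $\alpha>1$, we have $\rstar(g)=\phi$, and Rush-or-Plan is an optimal deterministic online algorithm.
\end{corollary}

\begin{remark}
Some condition on $g$ is needed, since a linear cost allows ratio $1$. When $g(2)=2g(1)$, the upper bound $\phi$ still holds, but we do not claim that it is tight.
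\end{remark}

\subsection{The Value of Knowing the Deadlines}

Let $\rstar_{\mathrm{hid}}(g)$ be the optimal deterministic ratio when a job reveals its value but not its deadline. For $g(k)=k^\alpha$, Reddy and Vaze~\cite{rv} proved that $\rstar_{\mathrm{hid}}(g)=\phi+1$ if $\alpha=2$, and that $1+\sqrt2\le\rstar_{\mathrm{hid}}(g)\le3$ if $\alpha>2$. They concluded that hiding the deadlines costs a factor of at most $3/\sqrt2\approx2.12$. Dividing their bounds by $\rstar(g)=\phi$ gives the exact factor for quadratic cost, and a substantial lower bound on it for all larger exponents.

\begin{corollary}\label{cor:value}
Let $g(k)=k^\alpha$. If $\alpha=2$, then $\rstar_{\mathrm{hid}}(g)/\rstar(g)=\phi$. If $\alpha>2$, this quotient lies between $(1+\sqrt2)/\phi\approx1.49$ and $3/\phi\approx1.85$.
\end{corollary}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:matching}}\label{app:matching}

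\begin{proof}
(a) Both $(\min\{y,y^*\},\max\{p,p^*\})$ and $(\max\{y,y^*\},\min\{p,p^*\})$ are covers. Indeed, on any edge, use the inequality of the cover that attains the minimum. Their sizes add up to the total size of $(y,p)$ and $(y^*,p^*)$. The second has size at least that of $(y^*,p^*)$, which gives the claim.

\smallskip
(b) Deleting $s$ from a minimum cover $(y,p)$ leaves a cover of $(J,T-s)$. Hence
\begin{equation}\label{eq:pricebound}
p_s\le q_s(J,T)\qquad\text{in every minimum cover of }(J,T).
\end{equation}
For a given $s$, add an auxiliary job whose only edge goes to $s$ and has weight $q_s$. The maximum weight of a matching is still $f(J,T)$, because $q_s+f(J,T-s)=f(J,T)$. A minimum cover of the enlarged graph restricts to a cover of $(J,T)$, so it gives the auxiliary job the value $0$. Its restriction is thus a minimum cover of $(J,T)$ with $p_s\ge q_s$.

Combining these covers over all $s$ by (a), and using \eqref{eq:pricebound}, we obtain a minimum cover $(y,q)$. By the definition of the margins, $y\ge m$ and $(m,q)$ is a cover. So $(m,q)$ is a minimum cover. Finally, the sum of $m_j+q_s-w_{js}$ over the edges of a maximum weight matching is at most the size of $(m,q)$ minus $f(J,T)$, which is $0$. All its terms are non-negative, so they vanish.

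\smallskip
(c) Job $j$ is either unmatched or matched to some seat $s$. Thus $f(J+j,T)$ is the maximum of $f(J,T)$ and of the numbers $w_{js}+f(J,T-s)=f(J,T)+w_{js}-q_s(J,T)$.

\smallskip
(d) Let $(m,q)$ and $(m',q')$ be the minimum covers given by (b) for $(J,T)$ and $(J',T)$. As in (a), the job values $\max\{m,m'\}$ on $J'$ and the seat values $\min\{q,q'\}$ form a cover of $(J',T)$. Likewise, the job values $\min\{m,m'\}$ on $J'$ and $m$ on $J\setminus J'$, with the seat values $\max\{q,q'\}$, form a cover of $(J,T)$. The two sizes add up to $f(J',T)+f(J,T)$, so both covers are minimum. Applying \eqref{eq:pricebound} to the second gives $\max\{q,q'\}\le q$.
\end{proof}

\subsection{Proof of \eqref{eq:N}}\label{app:sequence}

\begin{proof}
Let $\rho_t=\omega_t/\omega_{t-1}$, so that $\rho_1=1/\delta>1$. If $\rho_1\ge2+\delta$, take $N=1$. Otherwise, as long as the terms are positive, the recurrence gives
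\[
\rho_{t+1}-\rho_t=-\frac{Q(\rho_t)}{\delta\rho_t},\qquad Q(\rho)=\delta\rho^2-(2+\delta)\rho+(2+\delta).
\]
We have $Q(1/\delta)=(\delta^2+\delta-1)/\delta<0$ and $Q(2+\delta)=(2+\delta)(\delta^2+\delta-1)<0$. Since $Q$ is convex, it is bounded above by a negative constant on the interval $[1/\delta,\,2+\delta]$. So $\rho_t$ increases by at least a fixed positive amount in each step that starts in this interval. Let $N$ be the first index with $\rho_N\ge2+\delta$. Then $\rho_t>1$ for all $t\le N$, and \eqref{eq:N} follows.
\end{proof}

\end{document}
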